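\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}

\title{\bf The exact range of the Harnack inequality\\ for nonlocal operators with a drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the nonnegative solutions of
$$q(x)\cdot\nabla u(x)+\int_{\R^N}\big(u(x+z)-u(x)\big)j(|z|)\,dz+a(x)u(x)=0\quad\text{in }\Omega\subset\R^N$$
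satisfy a Harnack inequality. The kernel $j$ is any nonincreasing function with $\int\min(1,|z|)j<\infty$, so that the drift is the leading term. Coville and Hamel proved such an inequality for bounded kernels on the line. We show that for $N\ge2$ and a $C^1$ drift the inequality holds on a compact set $K$ if $\gamma T>N-1$, and fails if $\gamma T<N-1$ and the flow crosses $\partial\Omega$ at time $T$. Here $\gamma$ is the Hartman--Wintner index of $j$ and $T$ is the time the flow needs to bring a point of $K$ to $\partial\Omega$. The inequality holds for all bounded drifts with divergence bounded below if and only if $\gamma=\infty$. It holds for all bounded drifts if and only if $j$ satisfies a stronger condition of Osgood type. Finally, for kernels of bounded range and in every dimension, we prove that the generalized principal eigenvalue is attained and is the limit of the eigenvalues of subdomains. This holds in every domain when $\gamma>0$, and in bounded domains and in $\R^N$ when $j$ is not integrable.
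\end{abstract}

\section{Introduction}

This paper deals with the nonnegative solutions of
\begin{equation}\label{eq}
q(x)\cdot\nabla u(x)+\int_{\R^N}\big(u(x+z)-u(x)\big)J(x,z)\,dz+a(x)u(x)=0\quad\text{for }x\in\Omega,
\end{equation}
where $\Omega\subset\R^N$ is a domain (a non-empty connected open set), $q$ and $a$ are bounded, and the integral operator has order less than one. We ask for which kernels, drifts and compact sets $K\subset\Omega$ the Harnack inequality
\begin{equation}\label{H}
\max_Ku\le C\min_Ku
\end{equation}
holds with $C$ independent of $u$. This inequality is the usual source of compactness in the construction of principal eigenfunctions, and we also draw the consequences for that problem. We first recall what is known.

\subsection{Harnack inequalities and principal eigenvalues of nonlocal operators}

Without drift, \eqref{H} is classical for kernels comparable to $|z|^{-N-2s}$ \cite{BL,CS}. It is also known for some kernels of variable order \cite{BK} and for the logarithmic Laplacian \cite{BRSS}. When $s>1/2$, a bounded drift is a lower order term and the inequality persists \cite{ABC,BJ}. When $s<1/2$, the drift dominates at small scales. The regularity theory then relies on the H\"older continuity of $q$, with the threshold exponent $1-2s$ \cite{LZ,MZ,Si}, and below this threshold continuity can be lost \cite{SVZ}. For nonlocal kinetic equations, transport destroys the Harnack inequality itself \cite{KW}.

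At the other end of the scale, Coville and Hamel \cite{CH} proved \eqref{H} for bounded kernels, when $N=1$ and $q$ does not vanish. Building on \cite{LCW}, they deduced that the generalized principal eigenvalue, defined in the manner of \cite{BNV}, is attained in every interval and is the limit of the eigenvalues of bounded subintervals. In the last remark of \cite[Section~3]{CH} they suggested that Harnack inequalities should also hold, in suitable settings, for $s<1/2$. Their results have been extended to kernels of unbounded range, still on the line, by Tong and Zhou \cite{TZ}. In higher dimension, bounded kernels may have no positive continuous eigenfunction, without drift \cite{Co} and also with a nonvanishing drift \cite{LZZ}. To our knowledge, it was not known how singular the kernel has to be for \eqref{H} to hold in the presence of a drift when $N\ge2$.

\subsection{A motivation from populations in moving habitats}

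Consider a population which disperses by jumps in a habitat translated at a constant velocity $c$, as in the models of climate change of \cite{BDNZ,CH}. In the moving frame, the linearization at the extinct state is the operator in \eqref{eq} with $q\equiv c$, and its principal eigenvalue is the natural candidate for the persistence threshold. Habitats are usually planar, and this is where the dimension matters. On the line, a single orbit of the drift sweeps the whole domain. In the plane, a solution may concentrate along one orbit, and only the jumps can spread it to the others. The results below give the exact balance between these two effects.

\subsection{Assumptions and main results}

Throughout, $j:(0,\infty)\to[0,\infty)$ is given, we write $j(z)=j(|z|)$, and we assume that
\begin{equation}\label{A1}
j\text{ is nonincreasing and right-continuous},\quad j\not\equiv0,\quad\int_{\R^N}\min(1,|z|)\,j(z)\,dz<\infty.\tag{A1}
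\end{equation}
No scaling or doubling property is required. A \emph{nonnegative solution} is a Borel function $u:\R^N\to[0,\infty)$, of class $C^1$ in $\Omega$, such that at each point of $\Omega$ the integral in \eqref{eq} converges absolutely and \eqref{eq} holds. The coefficients are Borel functions with
\begin{equation}\label{A2}
|q|\le b,\qquad|a|\le A,\qquad\kappa^{-1}j(z)\le J(x,z)\le\kappa j(z).\tag{A2}
\end{equation}
Unless otherwise stated, $N\ge2$ and $J(x,z)=j(z)$. In that case we denote the integral operator by $\cL$ and set $\cM=q\cdot\nabla+\cL$. The strength of the singularity of $j$ is measured by
$$h(r)=\int_{\R^N}\min\Big(1,\frac{|z|^2}{r^2}\Big)j(z)\,dz\qquad\text{and}\qquad\gamma=\liminf_{r\to0}\frac{h(r)}{\log(1/r)}\in[0,\infty].$$
The symbol of $-\cL$ is comparable to $h(1/|\xi|)$ \cite{BGR}. Thus $\gamma=\infty$ is the Hartman--Wintner condition, which governs the smoothness of the heat kernel of $\cL$ \cite{HW,KS}.

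Our first result concerns a given Lipschitz drift, with flow $\Phi_t$. For a compact set $K\subset\Omega$, let
$$T=\inf\{t>0:\Phi_t(K)\not\subset\Omega\}\qquad\text{and}\qquad\overline T=\inf\{t>0:\Phi_t(K)\not\subset\overline\Omega\}.$$
One has $T=\overline T$ if an orbit realizing $T$ crosses the boundary, for instance if $q$ is constant and $\Omega$ is convex.

\begin{theorem}\label{th1}
Let $q$ be bounded and Lipschitz continuous in $\R^N$, with Lipschitz constant $L$.
\begin{itemize}
\item[(i)] If $\gamma>0$ and $\gamma T>N-1$, then all nonnegative solutions of \eqref{eq} satisfy \eqref{H}, with $C$ depending only on $j,q,A,K$ and $\Omega$.
\item[(ii)] Assume that $q$ is of class $C^1$, that $K$ has an interior point, that $\overline T<\infty$ and that $\gamma\overline T<N-1$. Then, for every $\mu>NL$, equation \eqref{eq} with $a\equiv-\mu$ has positive solutions $u_n$ such that $\max_Ku_n/\min_Ku_n\to\infty$.
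\end{itemize}
\end{theorem}

The threshold has a simple meaning. A source placed in a tube of width $r$ around an outgoing orbit is felt with an intensity of order $r^{\gamma T}$ at the foot of that orbit, and of order $r^{N-1}$ at a typical point. For bounded kernels $\gamma=0$, so \eqref{H} fails for $N\ge2$ as soon as an orbit leads from $K$ out of $\overline\Omega$. The inequality of \cite{CH} corresponds to the degenerate case $\gamma T=N-1=0$. For the singular part of the logarithmic Laplacian \cite{CW}, that is, $j(r)=2|\mathbb S^{N-1}|^{-1}r^{-N}\one_{r<1}$, one has $\gamma=2$. With a constant drift $c\ne0$, $K=\overline B_r$ and $\Omega=B_R$, the inequality therefore holds if $R-r>(N-1)|c|/2$ and fails if $R-r<(N-1)|c|/2$. Theorem~\ref{th1} does not decide the cases $\gamma T\le N-1\le\gamma\overline T$, nor the case $\gamma=0$, $\overline T=\infty$.

We next remove the regularity of the drift and look for estimates on all compact sets. There are two different thresholds, according to whether or not the drift may compress volumes at an unbounded rate.

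\begin{theorem}\label{th2}
\begin{itemize}
\item[(i)] If $\gamma=\infty$, then \eqref{H} holds for all continuous drifts with $|q|\le b$ and $\diver q\ge-b$ in the sense of distributions, with $C$ depending only on $j,b,A,K$ and $\Omega$. If $\gamma<\infty$, this is false for all $b,A>0$, even for a constant drift and suitable concentric balls.
\item[(ii)] If
\begin{equation}\label{O}
\int_0^1\frac{dr}{r\,h(r)}<\infty,
\end{equation}
then \eqref{H} holds for all $q$, $a$ and $J$ satisfying \eqref{A2}, with $C$ depending only on $j,b,A,\kappa,K$ and $\Omega$. If \eqref{O} fails, this is false for all $b,A>0$, every bounded $\Omega$ and every $K$ with an interior point, even for $J=j$ and continuous drifts with $q\cdot e_1$ bounded below by a fixed positive constant.
\end{itemize}
\end{theorem}

Condition \eqref{O} is satisfied by $j(r)=r^{-N-2s}$ for all $s\in(0,1/2)$, which confirms the expectation of \cite{CH}. If $j(r)=r^{-N}(\log\log(1/r))^\beta$ near $0$, then $\gamma=\infty$ exactly when $\beta>0$, whereas \eqref{O} holds exactly when $\beta>1$. For the logarithmic kernel, the critical distance found above for constant drifts becomes infinite in the class of bounded drifts. None of these obstructions exists on the line.

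\begin{proposition}\label{prop1}
If $N=1$, \eqref{A2} holds and $|q|\ge1/b$, then \eqref{H} holds for every $j$ satisfying \eqref{A1}, with $C$ depending only on $j,b,A,\kappa,K$ and $\Omega$.
\end{proposition}

The last result extends \cite[Theorem~1.4]{CH} to all dimensions, for singular kernels. The drift is now allowed to vanish. Set
$$\lambda_p(\Omega)=\sup\big\{\lambda\in\R\ \big|\ \exists\,\varphi\in C(\Omega),\ \varphi>0\text{ in }\Omega,\ \varphi=0\text{ outside }\Omega,\ \cM\varphi+(a+\lambda)\varphi\le0\text{ in }\Omega\big\}.$$
Since eigenfunctions need not be differentiable, equations and inequalities are understood here in the mild sense recalled in Section~\ref{sec5}.

\begin{theorem}\label{th3}
Let $j$ have bounded support, let $q$ be bounded and Lipschitz continuous in $\R^N$, and let $a$ be bounded. Assume either that $\gamma>0$ and $\Omega$ is any domain, or that $\int_{\R^N}j=\infty$ and $\Omega$ is bounded or equal to $\R^N$. Then $\lambda_p(\Omega)$ is a real number, and $\lambda_p(\Omega_n)\to\lambda_p(\Omega)$ for every increasing sequence of domains $\Omega_n$ with union $\Omega$. Moreover, there is a function $\varphi$, locally bounded in $\R^N$, positive and continuous in $\Omega$ and zero outside $\Omega$, such that $\cM\varphi+(a+\lambda_p(\Omega))\varphi=0$ in $\Omega$.
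\end{theorem}

By the examples of \cite{Co}, the condition $\int j=\infty$ cannot be dropped.

Section~\ref{sec2} contains a weak Harnack inequality and a description of the jump process generated by $\cM$. Theorem~\ref{th1} is proved in Section~\ref{sec3}. Its main tool is a mean value inequality, in which averaging in time along the flow lowers the natural threshold $N$ to $N-1$. Theorem~\ref{th2} and Proposition~\ref{prop1} are proved in Section~\ref{sec4}, and Theorem~\ref{th3} in Section~\ref{sec5}. The arguments by contact with a barrier follow a scheme of Caffarelli and Silvestre \cite{CS}. Other borrowed tools are credited where they are used.

\section{Some preliminaries}\label{sec2}

We use the functions $\Lambda(r)=\int_{|z|>r}j(z)\,dz$ and $\omega(r)=\int\min(r,|z|)j(z)\,dz$. By \eqref{A1}, $\omega(r)\to0$ as $r\to0$, and $rh(r)\le\omega(r)$ for all $r>0$. For $0<r\le1$,
\begin{equation}\label{elem}
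\Lambda(r)\le h(r)\le\Lambda(r^2)+\omega(1)\qquad\text{and}\qquad j(r)\le Cr^{-N-1}.
\end{equation}
We fix $r_0\in(0,1]$ such that $j(r_0)>0$, and we denote by $\av fr(x)$ the mean of $f$ over $B_r(x)$. The letters $c$ and $C$ stand for positive constants which may change from line to line.

\subsection{A weak Harnack inequality}

\begin{lemma}\label{weak}
Let $N\ge1$, assume \eqref{A2}, and let $u$ be a nonnegative solution of \eqref{eq}. Then $u>0$ in $\Omega$ or $u\equiv0$ in $\Omega$. For every compact $K\subset\Omega$ and $\delta>0$,
$$\int_Ku+\sup_{x\in K}\int_{|z|>\delta}u(x+z)j(z)\,dz\le C\min_Ku,$$
where $C$ depends only on $j,b,A,\kappa,\delta,K$ and $\Omega$.
\end{lemma}

\begin{proof}
If $u(x)=0$ for some $x\in\Omega$, then $\nabla u(x)=0$, and \eqref{eq} gives $\int u(x+z)j(z)\,dz=0$. The zero set of $u$ in $\Omega$ is thus open and closed. If it is equal to $\Omega$, both sides of the estimate vanish. So let $u>0$ in $\Omega$.

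\emph{Step 1.} Let $\rho\le r_0/16$ and $\overline B_\rho(y)\subset\Omega$. Set $\phi(x)=(1-|x-y|^2/\rho^2)_+^2$. The minimum $t\le u(y)$ of $u/\phi$ over $B_\rho(y)$ is attained at some point $y^*$. The function $u-t\phi$ is nonnegative in $\R^N$, and it vanishes at $y^*$ together with its gradient. The equation at $y^*$ therefore gives $\int(u-t\phi)(y^*+z)J(y^*,z)\,dz\le C_\rho t$. Hence, for every $\delta>0$,
\begin{equation}\label{contact}
\int u(y^*+z)\min(j(z),j(\delta))\,dz\le C_{\rho,\delta}\,u(y).
\end{equation}
The choice $\delta=r_0$ yields
\begin{equation}\label{low}
\int_{B_{r_0/2}(y)}u\le C_\rho\,u(y)\qquad\text{whenever }\overline B_\rho(y)\subset\Omega.
\end{equation}

\emph{Step 2.} Set $I(y)=\int_{B_{r_0/4}(y)}u$. Averaging \eqref{low} over the points of $B_\rho(y)$, we get
\begin{equation}\label{chain}
I(y')\le C_\rho\,I(y)\qquad\text{whenever }\overline B_{2\rho}(y)\subset\Omega\text{ and }|y'-y|\le\rho.
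\end{equation}
Let $K'\subset\Omega$ be a compact connected neighborhood of $K$. Any two points of $K'$ are joined by a chain of such steps of bounded length. By \eqref{low} and \eqref{chain}, $\sup_{K'}I\le C\min_Ku$. This bounds $\int_Ku$.

\emph{Step 3.} Choose unit vectors $e^1,\dots,e^m$ such that every $z$ satisfies $z\cdot e^i\ge3|z|/4$ for some $i$. Let $s\le\min(\delta/2,r_0/4)$ be such that $K+\overline B_{2s}\subset K'$, and let $x\in K$. By Step~2 there are points $y_i\in B_{s/4}(x+se^i)$ with $u(y_i)\le C\min_Ku$. Let $y_i^*$ be the corresponding contact points for $\rho=s/4$. If $|z|>\delta$ and $z\cdot e^i\ge3|z|/4$, then $|z-se^i|\le|z|-s/2$, so that $|x+z-y_i^*|\le|z|$. It follows that $j(z)\le\min(j(x+z-y_i^*),j(\delta))$. We conclude by summing \eqref{contact} over $i$.
\end{proof}

\subsection{The jump process}

Since $j$ is nonincreasing, there is a measure $\nu$ on $(0,\infty)$ such that $j(z)=\int\one_{\{|z|<r\}}|B_r|^{-1}\nu(dr)$. Then $\cL f=\int(\av fr-f)\,\nu(dr)$ and, for $f\ge0$,
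\begin{equation}\label{large}
\int_{(\delta,\infty)}\av fr(x)\,\nu(dr)=\int f(x+z)\min(j(z),j(\delta))\,dz.
\end{equation}
Moreover $\int\min(1,r)\,\nu(dr)<\infty$, $\nu((r,\infty))\ge\Lambda(r)$, and
\begin{equation}\label{hnu}
h(s)\le\int\min(1,r^2/s^2)\,\nu(dr)\le C_N\,h(s).
\end{equation}

Let $(s_i,r_i,\theta_i)$ be a Poisson point process on $(0,\infty)^2\times B_1$ with intensity $ds\,\nu(dr)\,d\theta/|B_1|$. We call $r_i$ the \emph{radius} of the jump $r_i\theta_i$. Set
$$Z_t=\sum_{s_i\le t}r_i\theta_i,\qquad V_t=\sum_{s_i\le t}r_i,\qquad R_t=\max_{s_i\le t}r_i,\qquad\Sigma_t=\Big(\sum_{s_i\le t}r_i^2\Big)^{1/2},$$
and let $\cG_t$ be generated by the times and radii of the jumps up to time $t$. Then $Z$ is a symmetric L\'evy process with L\'evy density $j$. For a bounded $L$-Lipschitz drift $q$, the solution of
$$X_t=x+\int_0^tq(X_s)\,ds+Z_t$$
is a strong Markov process with generator $\cM$. The solution maps $F_{s,t}:X_s\mapsto X_t$ are bijections of $\R^N$ which depend only on the jumps in $(s,t]$. By Gronwall's lemma,
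\begin{equation}\label{flow}
e^{-L(t-s)}\le\frac{|F_{s,t}(y)-F_{s,t}(y')|}{|y-y'|}\le e^{L(t-s)},\qquad|X_t-\Phi_t(x)|\le e^{Lt}\sup_{s\le t}|Z_s|\le e^{Lt}V_t.
\end{equation}

Let $u$ be a nonnegative solution, and let $S$ be a bounded stopping time such that $X_s$ stays in a fixed compact subset of $\Omega$ for $s<S$. By Lemma~\ref{weak}, $\int|u(y+z)-u(y)|j(z)\,dz$ is bounded on that set. The change of variables formula for paths of finite variation and the compensation formula give Dynkin's identity
\begin{equation}\label{dynkin}
u(x)=\E_x\Big[e^{\int_0^Sa(X_s)ds}\,u(X_S)\Big].
\end{equation}

\section{Lipschitz drifts: proof of Theorem~\ref{th1}}\label{sec3}

In this section $q$ is bounded by $b$ and $L$-Lipschitz. In Lemmas~\ref{dens} and~\ref{occ} and in Proposition~\ref{mean}, a time $t_1>0$ is fixed, and the constants do not depend on the starting point $x$.

\subsection{Estimates on the law of the process}

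\begin{lemma}\label{dens}
Let $0<t\le t_1$. Conditionally on $\cG_t$, on the event $\{R_t>0\}$, $X_t$ has a density $p$ such that
\begin{equation}\label{d1}
p(y)\le CR_t^{-N}\exp\big(-c|y-\Phi_t(x)|^2/\Sigma_t^2\big)
\end{equation}
and
\begin{equation}\label{d2}
p(y)\le C\Sigma_t^{-N}.
\end{equation}
Furthermore,
\begin{equation}\label{mom}
\E\,\Sigma_t^{-\alpha}<\infty\ \text{ if }0<\alpha<\gamma t,\qquad\sup_{t\le t_1}\E\big[R_t^{-N};V_t\ge d\big]<\infty\ \text{ for all }d>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $k$ be the index of the first jump of radius $R_t$, and condition also on the $\theta_i$ with $i\ne k$. Then $X_t=F_{s_k,t}(X_{s_k-}+R_t\theta_k)$, where only $\theta_k$ is random. By \eqref{flow}, $X_t$ has a density bounded by $e^{NLt}/|B_{R_t}|$. This density vanishes outside the ball of center $\Phi_t(x)$ and radius $e^{Lt}(R_t+W)$, where $W=\sup_{s\le t}|\sum_{i\ne k,\,s_i\le s}r_i\theta_i|$. The maximal Azuma--Hoeffding inequality gives $\Pp(W\ge\lambda\,|\,\cG_t)\le2Ne^{-\lambda^2/(2N\Sigma_t^2)}$. Since $R_t\le\Sigma_t$, \eqref{d1} follows.

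For \eqref{d2} we use symmetrization, in the spirit of \cite{BM}. Assume first that there are finitely many jumps. For random vectors $Y$ and $Y'$, the latter with a radially nonincreasing density, write $Y\prec Y'$ if $\Pp(Y\in E)\le\Pp(Y'\in E^*)$ for all Borel sets $E$. Here $E^*$ is the centered ball of volume $|E|$. By the Riesz rearrangement inequality \cite[Theorem~3.7]{LL}, this relation is preserved when an independent uniform point of $B_r$ is added to both vectors. Since $|\Phi_s^{-1}(E)|\le e^{NLs}|E|$, it also implies $\Phi_s(Y)\prec e^{-Ls}Y'$. By induction on the jumps, conditionally on $\cG_t$,
$$X_t\prec\sum_i\rho_i\theta_i,\qquad\rho_i=e^{-L(t-s_i)}r_i.$$
It remains to bound the density of this sum by $C\varsigma^{-N}$, where $\varsigma^2=\sum\rho_i^2$. This is clear if some $\rho_i^2$ exceeds $\varsigma^2/2$. Otherwise we argue as in \cite{Ba}, with the exponents $p_i=\varsigma^2/\rho_i^2\ge2$. The characteristic function $\chi$ of $\theta_i$ belongs to $L^2$ and satisfies $|\chi(\xi)|\le e^{-c\min(1,|\xi|^2)}$. Hence $\int|\chi|^p\le Cp^{-N/2}$ for $p\ge2$, and H\"older's inequality gives
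$$\int\prod_i|\chi(\rho_i\xi)|\,d\xi\le\prod_i\big(C\rho_i^{-N}p_i^{-N/2}\big)^{1/p_i}=C\varsigma^{-N}.$$
In the general case, delete the jumps of radius less than $\eps$ and let $\eps\to0$. The bound $\Pp(X_t\in O\,|\,\cG_t)\le C\Sigma_t^{-N}|O|$ for open sets $O$ passes to the limit.

For any $M>0$, concavity gives $1-e^{-s}\ge(1-e^{-M^2})\min(1,s/M^2)$. By \eqref{hnu},
$$\Pp(\Sigma_t\le r)\le e\,\E e^{-\Sigma_t^2/r^2}=\exp\Big(1-t\int\big(1-e^{-\rho^2/r^2}\big)\nu(d\rho)\Big)\le\exp\big(1-t(1-e^{-M^2})h(Mr)\big).$$
Taking $M$ large proves the first part of \eqref{mom}. For the second part, the exponential Chebyshev inequality, applied to the sum of the radii not exceeding $r$, gives for all small $r$
$$\Pp(R_t\le r,\ V_t\ge d)\le\exp\Big(-\frac dr+\frac{2t_1}r\int_{(0,r]}\rho\,\nu(d\rho)\Big)\le e^{-d/(2r)}.\qedhere$$
\end{proof}

The next lemma is responsible for the gain of one dimension.

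\begin{lemma}\label{occ}
If $|q(y)|\ge\eta>0$, then $\E_x\int_0^{t_1}\one_{\{|X_t-y|\le\rho\}}\,dt\le C\rho$ for all $\rho>0$, with $C$ depending only on $j,b,L,\eta$ and $t_1$.
\end{lemma}

\begin{proof}
Let $e=q(y)/|q(y)|$, and choose $\rho_0$, depending on $\eta$ and $L$, such that $q\cdot e\ge\eta/2$ in $B_{2\rho_0}(y)$. We may assume that $\rho\le\rho_0$. Since $V$ is a subordinator without drift, $V_t/t\to0$ almost surely as $t\to0$ \cite[Chapter~III, Proposition~8]{Be}. Hence there is $s_0<\rho_0/(b+\eta)$ such that the event $\{V_t\le\eta t/4\text{ for all }t\le s_0\}$ has probability at least $1/2$.

If $x\in\overline B_\rho(y)$, then on this event $X_t\in B_{2\rho_0}(y)$ and $(X_t-x)\cdot e\ge\eta t/4$ for $t\le s_0$. In particular $X_t\notin\overline B_\rho(y)$ for $9\rho/\eta\le t\le s_0$. Let $g\le s_0$ be the supremum, over all starting points, of the expected time spent in $\overline B_\rho(y)$ during $[0,s_0]$. Apply the strong Markov property at the first entrance into this ball, and again at the first visit after a delay $9\rho/\eta$. This gives $g\le9\rho/\eta+g/2$. We conclude by covering $[0,t_1]$ with intervals of length $s_0$.
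\end{proof}

\subsection{A mean value inequality}

Let $0<t_0<t_1$ and $0<d\le1$. Let $\zeta$ be uniformly distributed in $[d/2,d]$ and independent of the jumps. Set
$$\sigma=\inf\{t:V_t>\zeta\},\qquad U=\big\{y:\dist(y,\Phi_{[0,t_1]}(x))\le e^{Lt_1}d\big\}.$$
By \eqref{flow}, $X_t\in U$ whenever $t\le t_1$ and $V_t\le d$, in particular for $t<\min(\sigma,t_1)$.

\begin{proposition}\label{mean}
Assume either {\rm(a)} $\gamma t_0>N$, or {\rm(b)} $\gamma t_0>N-1$ and $|q|\ge\eta>0$ in $U$. Then, for every Borel function $f\ge0$,
$$\int_{t_0}^{t_1}\E_xf(X_{t\wedge\sigma})\,dt\le C\|f\|_*,\qquad\|f\|_*:=\int_{U+B_d}f+\sup_{y\in U}\int_{|z|>d/4}f(y+z)j(z)\,dz,$$
where $C$ depends only on $j,b,L,t_0,t_1,d$ and, in case {\rm(b)}, on $\eta$.
\end{proposition}

\begin{proof}
\emph{Step 1: the stopped paths.} Since $V$ is the sum of its jumps, the intervals $[V_{s-},V_s)$ cover almost all of its range of levels. Thus $\zeta$ is almost surely crossed by a jump, and the compensation formula gives
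$$\E_x[f(X_\sigma);\sigma\le t_1]=\int_0^{t_1}ds\int\nu(dr)\,\E_x\big[\av fr(X_s);\,V_s\le\zeta<V_s+r\big].$$
On the event in the right-hand side, $X_s\in U$. By \eqref{large}, the radii $r>d/4$ contribute at most $C\|f\|_*$. For $r\le d/4$ we first integrate in $\zeta$, and then use \eqref{d1} and \eqref{mom}. The expectation is at most
$$\frac{2r}d\,\E_x\big[\av fr(X_s);\,d/4\le V_s\le d\big]\le Cr\,\E\big[R_s^{-N};V_s\ge d/4\big]\int_U\av fr\le Cr\int_{U+B_d}f.$$
As $\int_{(0,d/4]}r\,\nu(dr)<\infty$, we obtain $\E_x[f(X_\sigma);\sigma\le t_1]\le C\|f\|_*$.

\emph{Step 2: the other paths, in case {\rm(a)}.} For $t\in[t_0,t_1]$, \eqref{d2} and \eqref{mom} give
$$\E_x[f(X_t);t<\sigma]\le C\,\E\,\Sigma_{t_0}^{-N}\int_Uf\le C\|f\|_*.$$

\emph{Step 3: the other paths, in case {\rm(b)}.} Write $\Sigma=\Sigma_{t_0}$, which is almost surely positive by \eqref{mom}. Choose $\eps\in(0,1)$ with $N-1+N\eps<\gamma t_0$. On the event $\{V_{t_0}\le1\}$ one has $\Sigma^2\le R_{t_0}$. Taking a geometric mean of \eqref{d1} and \eqref{d2}, we see that on this event the density of $X_{t_0}$ given $\cG_{t_0}$ is at most
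$$C\Sigma^{-N(1+\eps)}\exp\big(-c|y-\Phi_{t_0}(x)|^2/\Sigma^2\big).$$
For $t\in[t_0,t_1]$, the map $F_{t_0,t}$ is independent of the jumps up to time $t_0$. Set $\widehat X_t=F_{t_0,t}(\Phi_{t_0}(x))$. This is a copy of the process $X$, started at time $t_0$, and it is independent of $\Sigma$. Transporting the above bound by $F_{t_0,t}$ and using \eqref{flow}, we get
$$\E_x[f(X_t);t<\sigma]\le C\int_Uf(y)\,\E\Big[\Sigma^{-N(1+\eps)}\exp\big(-c|y-\widehat X_t|^2/\Sigma^2\big)\Big]dy.$$
By Lemma~\ref{occ} and the layer cake formula, $\E\int_{t_0}^{t_1}\exp(-c|y-\widehat X_t|^2/s^2)\,dt\le Cs$ for all $s>0$ and $y\in U$. Therefore
$$\int_{t_0}^{t_1}\E_x[f(X_t);t<\sigma]\,dt\le C\,\E\,\Sigma^{-(N-1+N\eps)}\int_Uf\le C\|f\|_*.\qedhere$$
\end{proof}

\subsection{Proof of Theorem~\ref{th1}}

\begin{proof}[Proof of {\rm(i)}]
Choose $0<t_0<t_1<T$ with $\gamma t_0>N-1$, and $t_2>0$ with $\gamma t_2>N$. The set $\Phi_{[0,t_1]}(K)$ is a compact subset of $\Omega$. Along an orbit,
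$$e^{-Lt}|q(x)|\le|q(\Phi_t(x))|\le e^{Lt}|q(x)|.$$
Hence there is $\eta_0>0$ such that the orbits of the points $x\in K$ with $|q(x)|\le\eta_0$ stay in a fixed compact subset of $\Omega$ up to time $t_2+1$. For these points we use case (a) of Proposition~\ref{mean}, on the time interval $[t_2,t_2+1]$. For the other points of $K$ we use case (b) on $[t_0,t_1]$, with $\eta=\eta_0e^{-Lt_1}/2$. If $d$ is small enough, uniformly in $x\in K$, then $|q|\ge\eta$ in $U$ in the second case, and in both cases $U+B_d$ lies in a fixed compact set $K'$ with $K\subset K'\subset\Omega$.

By \eqref{dynkin}, $u(x)\le e^{At}\,\E_xu(X_{t\wedge\sigma})$ for all $t$ in the chosen interval. We average in $t$, and apply Proposition~\ref{mean} and then Lemma~\ref{weak} on $K'$. This gives $u(x)\le C\|u\|_*\le C\min_Ku$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
There are $x\in K$ and $0<t_*<t^*$ such that $\gamma t^*<N-1$ and the arc $\Gamma=\Phi_{[t_*,t^*]}(x)$ does not meet $\overline\Omega$. Let $r_n\to0$ be such that $h(r_n)/\log(1/r_n)\to\gamma$, and set $\eps_n=r_n\sqrt{2t^*h(r_n)}$.

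With probability $e^{-t^*\Lambda(r_n)}\ge e^{-t^*h(r_n)}$, the process $Z$ has no jump of length larger than $r_n$ before time $t^*$. Its shorter jumps form an independent martingale, whose variance at time $t^*$ is at most $t^*r_n^2h(r_n)$. By Kolmogorov's inequality and \eqref{flow},
\begin{equation}\label{tube}
\Pp_x\big(|X_t-\Phi_t(x)|\le e^{Lt^*}\eps_n\text{ for all }t\le t^*\big)\ge\tfrac12e^{-t^*h(r_n)}=r_n^{\gamma t^*+o(1)}.
\end{equation}
Let $f_n:\R^N\to[0,1]$ be smooth, equal to $1$ within distance $e^{Lt^*}\eps_n$ of $\Gamma$, and equal to $0$ beyond twice that distance. For large $n$, $f_n=0$ in $\Omega$, and $\int f_n\le C\eps_n^{N-1}\le r_n^{N-1+o(1)}$. Define
$$u_n(y)=\int_0^\infty e^{-\mu t}\,\E_yf_n(X_t)\,dt.$$
The maps $F_{0,t}$ are of class $C^1$, with derivatives bounded by $e^{Lt}$, and $\mu>L$. Hence $u_n$ is of class $C^1$ and is bounded together with its gradient. The Markov property then gives $\cM u_n-\mu u_n=-f_n$ in $\R^N$, so $u_n$ solves \eqref{eq} in $\Omega$ with $a\equiv-\mu$.

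By \eqref{tube}, $u_n(x)\ge r_n^{\gamma t^*+o(1)}$, and $u_n>0$ in $\Omega$ by Lemma~\ref{weak}. By \eqref{flow},
$$|K|\min_Ku_n\le\int_{\R^N}u_n\le\frac1{\mu-NL}\int f_n\le r_n^{N-1+o(1)}.$$
Since $\gamma t^*<N-1$, the ratio $u_n(x)/\min_Ku_n$ tends to infinity.
\end{proof}

\section{Rough drifts: proofs of Theorem~\ref{th2} and Proposition~\ref{prop1}}\label{sec4}

In the proofs of the Harnack inequalities below we may assume that $u>0$ in $\Omega$, and we write $m=\min_Ku$.

\subsection{Drifts with bounded compression: proof of Theorem~\ref{th2}(i)}

If $\gamma<\infty$, apply Theorem~\ref{th1}(ii) with $q=be_1$, $\mu=A$, $K=\overline B_r$ and $\Omega=B_R$, where $\gamma(R-r)<(N-1)b$.

Let now $\gamma=\infty$. Choose $d\le1$ with $K+\overline B_{4d}\subset\Omega$, and set $t_1=d/b$ and $t_0=t_1/2$. Assume first that $q$ is smooth and Lipschitz in $\R^N$, with $|q|\le b$ everywhere and $\diver q\ge-b$ in $K+\overline B_{3d}$. Let $x\in K$ and $t\le t_1$. On the event $\{V_t\le d\}$, the path stays in $U:=\overline B_{2d}(x)$ up to time $t$, whatever the $\theta_i$ are. With the notation of the proof of \eqref{d1}, Liouville's formula shows that the injective map $\theta_k\mapsto X_t$ has a Jacobian at least $R_t^Ne^{-bt_1}$. On this event, the conditional density of $X_t$ is therefore at most $CR_t^{-N}$, with $C$ independent of the Lipschitz constant of $q$. Moreover $\Pp(R_{t_0}\le r)\le e^{-t_0\Lambda(r)}$, and $\Lambda(r)/\log(1/r)\to\infty$ by \eqref{elem}. Thus $\E R_{t_0}^{-N}<\infty$.

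Steps 1 and 2 of the proof of Proposition~\ref{mean} only use density bounds on the events $\{V_t\le d\}$. They remain valid with this set $U$ and with $R_{t_0}$ in place of $\Sigma_{t_0}$. As before, \eqref{dynkin} and Lemma~\ref{weak} give $u(x)\le Cm$, where $C$ depends on $q$ only through $b$.

If $q$ is merely continuous, let $q_\eps$ be a mollification of $q\one_\Omega$. For small $\eps$ it satisfies the above assumptions. The function $u$ solves \eqref{eq} with the drift $q_\eps$ and the potential $a+(q-q_\eps)\cdot\nabla u/u$. For small $\eps$, this potential is bounded by $A+1$ in $K+\overline B_{3d}$. The same argument applies, with a constant independent of $\eps$.\hfill$\Box$

\subsection{Sufficiency of the Osgood condition}

Assume \eqref{O} and \eqref{A2}. By \eqref{elem}, $\Lambda(r)\to\infty$ as $r\to0$, and $\int_0dr/(r\Lambda(r))<\infty$. For large $y$ set
$$\delta(y)=e^{-y/(N+1)},\qquad g(y)=\min\big(\Lambda(\delta(y-1)),\,y^2\big).$$
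The function $g$ is continuous and nondecreasing, and $\int^\infty dy/g(y)<\infty$. Choose $d>0$ with $K+\overline B_{2d}\subset\Omega$, and define $\eps$ by $2\eps(b+\kappa\omega(1))=1/(2\kappa)$. Take $Y_0$ so large that $R:=\int_{Y_0}^\infty dy/(\eps g(y))\le d$ and that, for all $y\ge Y_0$,
$$\Lambda(\delta(y))\ge2\kappa(A+1),\qquad\eps(y+1)^2\delta(y)<1,\qquad\delta(y)\le\min(1,d).$$
The solution of $Y'=\eps g(Y)$, $Y(0)=Y_0$, blows up at time $R$.

Let $x_*\in K$. The function $u(x)e^{-Y(|x-x_*|)}$ attains its maximum over $B_R(x_*)$ at some point $x_0$. Put $y_0=Y(|x_0-x_*|)$ and $\delta=\delta(y_0)$. As long as $Y\le y_0+1$, one has $Y'\le\eps\min(\Lambda(\delta),(y_0+1)^2)$. Hence $\overline B_\delta(x_0)\subset B_R(x_*)$, and $Y(|x_0+z-x_*|)\le y_0+\min(1,\eps\Lambda(\delta)|z|)$ for $|z|\le\delta$. Consequently
$$u(x_0+z)-u(x_0)\le2\eps\Lambda(\delta)|z|\,u(x_0)\qquad\text{for }|z|\le\delta.$$
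In particular $|\nabla u(x_0)|\le2\eps\Lambda(\delta)u(x_0)$. The equation at $x_0$ now gives
$$0\le\Big(2\eps\Lambda(\delta)\big(b+\kappa\omega(1)\big)-\frac{\Lambda(\delta)}\kappa+A\Big)u(x_0)+\kappa\int_{|z|>\delta}u(x_0+z)j(z)\,dz.$$
The coefficient of $u(x_0)$ is at most $-1$. By Lemma~\ref{weak} on $K+\overline B_{2d}$ and by \eqref{elem},
$$u(x_0)\le\kappa j(\delta)\int_{B_d(x_0)}u+\kappa\int_{|z|>d}u(x_0+z)j(z)\,dz\le C\delta^{-N-1}m=Ce^{y_0}m.$$
Thus $u(x_*)e^{-Y_0}\le u(x_0)e^{-y_0}\le Cm$. This proves the first half of Theorem~\ref{th2}(ii).\hfill$\Box$

\subsection{Necessity of the Osgood condition}

Assume that \eqref{O} fails. After a translation, $0$ is an interior point of $K$ and $\Omega\subset B_\ell$ for some $\ell\ge1$. Write $x=(x_1,x')\in\R\times\R^{N-1}$. We first construct a function concentrated in a thin funnel around the $x_1$-axis, and then a drift for which it gives a solution.

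\emph{Step 1: the funnel.} Since $h(r)=2r^{-2}\int_0^rs\Lambda(s)\,ds$, the function $h$ is of class $C^1$ and $-2h\le rh'\le0$. Let $M>0$ be a constant to be fixed below, and let $\eps\in(0,1)$ be small. Let $w$ solve
$$w'=-Mw\,h(w),\qquad w(-2\ell)=\eps.$$
Because the integral in \eqref{O} diverges, $0<w\le\eps$ on the whole interval $[-2\ell,2\ell]$. Moreover $|w'|\le M\omega(\eps)$ and $|ww''|\le w'^2$. In particular $w'$ and $ww''$ tend to $0$ uniformly as $\eps\to0$. Set
$$\varrho(x)=\big(w(x_1)^2+|x'|^2\big)^{1/2},\qquad v=\varrho^{-1/2}\ \text{ for }|x_1|<2\ell,\qquad v=0\ \text{ otherwise}.$$
For small $\eps$ one has $|\nabla\varrho|\le1$ and $|D^2\varrho|\le C/\varrho$. Since $v\le|x'|^{-1/2}$ and $N\ge2$, one also has $\av vr\le Cr^{-1/2}$ everywhere, for all $r>0$. Let $x\in\Omega$. Using Taylor's formula for $r\le\varrho(x)/2$ and the last bound for larger $r$, we find $|\av vr-v|\le Cv\min(1,r^2/\varrho^2)$ at $x$. By \eqref{hnu},
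\begin{equation}\label{Lv}
|\cL v|\le C_1h(\varrho)\,v\quad\text{in }\Omega,
\end{equation}
where $C_1$ depends only on $N$.

\emph{Step 2: the sign of $\cL v$ near the axis.} For $|x_1|\le\ell$, let $\widetilde v(y)=w(x_1)^{1/2}v\big((x_1,0)+w(x_1)y\big)$. As $\eps\to0$, $\widetilde v$ converges in $C^2_{loc}$ to $v_0(y)=(1+|y'|^2)^{-1/4}$, uniformly in $x_1$. Also $\av{\widetilde v}r\le Cr^{-1/2}$. Now $\Delta v_0(0)<0$ and $\av{v_0}r(0)<v_0(0)$ for all $r>0$. We treat small $r$ by the first fact, large $r$ by the decay of the means, and the remaining $r$ by the second fact and compactness. This gives $\eta\in(0,1/2)$ and $c_1>0$, depending only on $N$, such that for small $\eps$
$$\widetilde v(y)-\av{\widetilde v}r(y)\ge c_1\min(1,r^2)\qquad\text{for all }r>0\text{ and }y=(0,y')\text{ with }|y'|\le2\eta.$$
By \eqref{hnu} and \eqref{Lv},
\begin{equation}\label{core}
c_1h(w)\,v\le-\cL v\le C_1h(w)\,v\quad\text{in }O_1:=\Omega\cap\{|x'|<2\eta w(x_1)\}.
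\end{equation}

\emph{Step 3: the drift.} In $O_1$, the derivative $\partial_1v=\frac M2h(w)\,v\,w^2/\varrho^2$ lies between $\frac M4h(w)v$ and $\frac M2h(w)v$. Fix $M=4C_1/b$. By \eqref{core}, the field $q^1=-(\cL v/\partial_1v)\,e_1$ satisfies
$$q^1\cdot\nabla v+\cL v=0\quad\text{and}\quad\frac{c_1b}{2C_1}\le q^1\cdot e_1\le b\quad\text{in }O_1.$$
At the points of $\Omega$ where $|x'|>\eta w$, we have $|\nabla_{x'}v|\ge cv/\varrho$, whereas
$$|\cL v|+b|\partial_1v|\le\big(C_1\omega(\varrho)+b|w'|\big)v/\varrho.$$
Hence there is $\varrho_0>0$, independent of $\eps$, such that for small $\eps$ the field
$$q^2=\frac b2e_1-\Big(\cL v+\frac b2\partial_1v\Big)\frac{(0,\nabla_{x'}v)}{|\nabla_{x'}v|^2}$$
satisfies $|q^2|\le b$ and $q^2\cdot\nabla v+\cL v=0$ in $O_2:=\Omega\cap\{|x'|>\eta w,\ \varrho<2\varrho_0\}$. In $O_3:=\Omega\cap\{\varrho>\varrho_0\}$ take $q^3=\frac b2e_1$. There $|q^3\cdot\nabla v+\cL v|\le C_2$, with $C_2>0$ independent of $\eps$.

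The three open sets cover $\Omega$, and the three fields are continuous. A partition of unity gives a continuous field $q$ with $|q|\le b$, $q\cdot e_1\ge cb$ and $|\cM v|\le C_2$ in $\Omega$. The function $u=v+C_2/A$ solves \eqref{eq} with $a=-\cM v/u$, and $|a|\le A$. Finally $u(0)\ge\eps^{-1/2}$, while $u$ stays bounded as $\eps\to0$ at any fixed point of $K$ off the axis. This completes the proof of Theorem~\ref{th2}.\hfill$\Box$

\subsection{The one-dimensional case: proof of Proposition~\ref{prop1}}

Let $I\Subset\Omega$ be an open interval containing $K$. Let $d(x)=\min(d_0,\dist(x,\partial I))$ for $x\in I$, where $d_0\le1$ is small. Split the integral in \eqref{eq} at $|z|=d(x)/2$, and use $|q|\ge1/b$, Lemma~\ref{weak} and \eqref{elem}. For $x\in I$ this gives
$$|u'(x)|\le b\kappa\int_{|z|\le d(x)/2}\int_0^1|z|\,|u'(x+tz)|\,dt\,j(z)\,dz+\frac C{d(x)^2}\big(m+u(x)\big).$$
In the first term, $d(x)\le2d(x+tz)$. Multiplying by $d(x)^2$, integrating over $I$ and using Lemma~\ref{weak} again, we get
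$$\int_Id^2|u'|\le4b\kappa\,\omega(d_0)\int_Id^2|u'|+Cm.$$
Choose $d_0$ with $8b\kappa\,\omega(d_0)\le1$. Then $\int_Id^2|u'|\le Cm$, so the oscillation of $u$ on $K$ is at most $Cm$.\hfill$\Box$

\section{Principal eigenvalues: proof of Theorem~\ref{th3}}\label{sec5}

For an open set $D$, let $\sigma_D=\inf\{t\ge0:X_t\notin D\}$, and let $E_t^\lambda=\exp\int_0^t(a(X_s)+\lambda)\,ds$. We say that $\cM\varphi+(a+\lambda)\varphi\le0$ in $\Omega$ in the mild sense if
\begin{equation}\label{mild}
\varphi(x)\ge\E_x\big[E^\lambda_{t\wedge\sigma_D}\,\varphi(X_{t\wedge\sigma_D})\big]\qquad\text{for all open }D\Subset\Omega,\ x\in D\text{ and }t>0.
\end{equation}
The corresponding equation means equality in \eqref{mild}. By \eqref{dynkin}, classical solutions are mild solutions. The definition shows that $\lambda_p(\Omega')\ge\lambda_p(\Omega)$ if $\Omega'\subset\Omega$. Note that $\int j=\infty$ under either assumption of the theorem, and that $\nu$ has bounded support.

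\emph{Step 1: bounded subdomains.} For a bounded domain $D$, set
$$P_t^Df(x)=\E_x\big[E_t^0f(X_t);t<\sigma_D\big],\qquad\mu(D)=-\lim_{t\to\infty}\frac1t\log\|P_t^D1\|_\infty.$$
The quantity $\mu(D)$ is nonincreasing in $D$, and $\mu(D)\ge-A$. It is also finite. Indeed, let $B_{4\rho}(y)\subset D$ with $4\rho\le r_0$, and fix a small $t>0$. Consider the event that, during $[0,t]$, there is exactly one jump of radius larger than $r_0$, that it lands in $B_\rho(y)$, and that the drift and the other jumps have total length at most $\rho/2$. Its probability is bounded below for starting points in $B_{2\rho}(y)$. Hence $P_t^D\one_{B_{2\rho}(y)}\ge c\,\one_{B_{2\rho}(y)}$, and $\mu(D)<\infty$.

If $\varphi$ is a positive continuous function satisfying \eqref{mild} and $D\Subset\Omega$, then $\varphi\ge(\min_{\overline D}\varphi)\,e^{\lambda t}P_t^D1$ in $D$, so that $\lambda\le\mu(D)$. Therefore
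\begin{equation}\label{upper}
\lambda_p(\Omega)\le\lambda_\infty:=\inf_{D\Subset\Omega}\mu(D)\in\R.
\end{equation}

\emph{Step 2: approximate eigenfunctions.} For $\lambda<\mu(D)$, let $\psi=\int_0^\infty e^{\lambda t}P_t^D1\,dt$. This function is bounded and vanishes outside $D$. Let $A'$ be a bound for $|a+\lambda|$. By the strong Markov property, for every finite stopping time $S$,
\begin{equation}\label{markov}
\psi(x)=\E_x\Big[\int_0^{S\wedge\sigma_D}E_t^\lambda\,dt+E^\lambda_{S\wedge\sigma_D}\,\psi(X_{S\wedge\sigma_D})\Big]\le\E_x\big[e^{A'S}\big(S+\psi(X_S)\big)\big]\quad\text{for all }x\in\R^N.
\end{equation}

Take first for $S$ the time of the first jump of radius larger than $r_0$. This jump is independent of the past, and its density is bounded below in $B_{r_0}$. With a probability at least $c_\rho>0$, one has $S\le1$ and the path stays in $B_\rho(x)$ before $S$. The equality in \eqref{markov} then shows that $\psi$ satisfies \eqref{low}, and hence \eqref{chain}, with $D$ in place of $\Omega$. The constants depend only on $\rho,j,b$ and $A'$.

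We claim next that, for $\beta\ge0$ and $H>0$,
\begin{equation}\label{L1Linf}
\int_{B_1(y)}\psi\le He^{\beta|y|}\ \text{ for all }y\qquad\Longrightarrow\qquad\psi(x)\le C(1+H)e^{\beta|x|}\ \text{ for all }x,
\end{equation}
with $C$ depending only on $j,b,A'$ and $\beta$. Since $\int j=\infty$, we can choose $r>0$ so small that $\nu((r,\infty))>A'+\beta b+2$ and $\int_{(0,r]}(e^{\beta\rho}-1)\,\nu(d\rho)\le1$. Let $S$ be the time of the first jump of radius larger than $r$. It is exponentially distributed with parameter $\nu((r,\infty))$, and it is independent of the jumps of smaller radius. The jump at time $S$ has a bounded density with bounded support, and $|X_{S-}|\le|x|+bS+V_{S-}$. Thus
$$\E_x\big[e^{A'S}\psi(X_S)\big]\le CHe^{\beta|x|}\,\E e^{(A'+\beta b)S+\beta V_{S-}}\le CHe^{\beta|x|}\,\E e^{(A'+\beta b+1)S}\le CHe^{\beta|x|},$$
and \eqref{L1Linf} follows from \eqref{markov}.

Fix $x_0\in D$. The set $\overline D$ is covered by finitely many balls of radius $r_0/4$ centered in $D$. By \eqref{low} and \eqref{chain}, $\int_D\psi\le C_D\psi(x_0)$. Then \eqref{L1Linf} with $\beta=0$ gives $\|\psi\|_\infty\le C_D(1+\psi(x_0))$, uniformly as $\lambda\uparrow\mu(D)$.

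On the other hand, $\|\psi\|_\infty\ge1/(\mu(D)-\lambda)$. Indeed, for each $x$ the function $G(t)=e^{\lambda t}P_t^D\psi(x)=\int_t^\infty e^{\lambda s}P_s^D1(x)\,ds$ satisfies $G'\le-G/\|\psi\|_\infty$. Moreover $e^{\lambda t}P_t^D1(x)\le e^{A'}G(t-1)$ for $t\ge1$. Hence $\mu(D)\ge\lambda+1/\|\psi\|_\infty$. We conclude that $\psi(x_0)\to\infty$ as $\lambda\uparrow\mu(D)$.

\emph{Step 3: uniform bounds.} Let $D_n\Subset D_{n+1}$ be domains with union $\Omega$, and let $x_0\in D_1$. If $\Omega=\R^N$, take $D_n=B_n$ and $x_0=0$. By Step~2, there is $\lambda_n\in(\mu(D_n)-1/n,\mu(D_n))$ such that the corresponding function $\psi_n$ satisfies $\psi_n(x_0)\ge n$. Then $\lambda_n\to\lambda_\infty$, so $A'$ can be taken independent of $n$. Set $\varphi_n=\psi_n/\psi_n(x_0)$.

Let $E\subset\R^N$ be bounded. The set $\overline E\cap\overline\Omega$ is covered by finitely many balls of radius $r_0/4$ centered in $\Omega$. Their centers are joined to $x_0$ by paths which lie in $D_n$ for large $n$. By \eqref{low} and \eqref{chain}, $\int_E\varphi_n\le C_E$ for large $n$. We deduce that $\sup_E\varphi_n\le C_E$ for large $n$, as follows.
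\begin{itemize}
\item If $\Omega$ is bounded, we use \eqref{L1Linf} with $\beta=0$.
\item If $\Omega=\R^N$, we iterate \eqref{chain} along rays, with $\rho=r_0/16$. This gives $\int_{B_1(y)}\varphi_n\le Ce^{\beta|y|}$ for all $y$, with $C$ and $\beta$ independent of $n$, and \eqref{L1Linf} applies.
\item If $\gamma>0$, we use \eqref{markov} with $S=t\wedge\sigma$, and case (a) of Proposition~\ref{mean} with $d=1$, $t_0>N/\gamma$ and $t_1=t_0+1$. As $j$ has bounded support, $\|\varphi_n\|_*$ is controlled, uniformly for $x\in E$, by the integral of $\varphi_n$ over a bounded set.
\end{itemize}

\emph{Step 4: compactness.} We use a coupling by a single jump, as in \cite{SW}. Start the process from $x$ and from $x'$ with the same jumps, until the first jump of radius larger than $r$. If this jump occurs before time $t$, the two positions just before it are at distance at most $e^{Lt}|x-x'|$. Given the past and the radius, the two laws just after it then differ by at most $Ce^{Lt}|x-x'|/r$ in total variation. Hence, for bounded Borel functions $g$,
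\begin{equation}\label{TV}
|\E_xg(X_t)-\E_{x'}g(X_t)|\le\|g\|_\infty\Big(2e^{-t\Lambda(r)}+Ce^{Lt}\frac{|x-x'|}r\Big).
\end{equation}
Let $K\subset D\Subset\Omega$, with $K$ compact and $D$ open. Let $E$ be a bounded set containing $\overline D$ and all the points reached from $\overline D$ in one jump. By \eqref{markov} with $S=t\wedge\sigma_D$ and by Step~3, for $x\in K$, $t\le1$ and large $n$,
$$\big|\varphi_n(x)-\E_x(\varphi_n\one_E)(X_t)\big|\le C\big(t+\Pp(bt+V_t\ge\dist(K,\partial D))\big).$$
The right-hand side tends to $0$ as $t\to0$. Choose first $t$, then $r$, then $|x-x'|$ small, and use \eqref{TV} and $\Lambda(0^+)=\infty$. This shows that the $\varphi_n$ are equicontinuous on $K$ for large $n$.

\emph{Step 5: conclusion.} A subsequence of $(\varphi_n)$ converges locally uniformly in $\Omega$ to a continuous function $\varphi$ with $\varphi(x_0)=1$. Extend $\varphi$ by $0$ outside $\Omega$. The convergence is then pointwise and locally bounded in $\R^N$. Take $S=t\wedge\sigma_D$ in \eqref{markov}, divide by $\psi_n(x_0)\ge n$, and let $n\to\infty$. By dominated convergence, equality holds in \eqref{mild} with $\lambda=\lambda_\infty$. Inequality \eqref{low} also passes to the limit. The zero set of $\varphi$ in $\Omega$ is therefore open, and $\varphi>0$ in $\Omega$. Together with \eqref{upper}, this gives $\lambda_p(\Omega)=\lambda_\infty$, and $\varphi$ is the required eigenfunction.

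Finally, let $(\Omega_n)$ be an increasing sequence of domains with union $\Omega$. Any domain $D\Subset\Omega$ satisfies $D\Subset\Omega_n$ for large $n$. By \eqref{upper} in $\Omega_n$, we then have $\lambda_p(\Omega)\le\lambda_p(\Omega_n)\le\mu(D)$. Letting $n\to\infty$ and taking the infimum over $D$, we obtain $\lambda_p(\Omega_n)\to\lambda_p(\Omega)$.\hfill$\Box$

\begin{thebibliography}{99}\small
\bibitem{ABC} A.~Arapostathis, A.~Biswas, L.~Caffarelli, On a class of stochastic differential equations with jumps and its properties, arXiv:1401.6198.
\bibitem{Ba} K.~Ball, Cube slicing in $\R^n$, Proc. Amer. Math. Soc. 97 (1986).
\bibitem{BM} R.~Ba\~nuelos, P.~J.~M\'endez-Hern\'andez, Symmetrization of L\'evy processes and applications, J. Funct. Anal. 258 (2010).
\bibitem{BK} R.~F.~Bass, M.~Kassmann, Harnack inequalities for non-local operators of variable order, Trans. Amer. Math. Soc. 357 (2005).
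\bibitem{BL} R.~F.~Bass, D.~A.~Levin, Harnack inequalities for jump processes, Potential Anal. 17 (2002).
\bibitem{BDNZ} H.~Berestycki, O.~Diekmann, C.~J.~Nagelkerke, P.~A.~Zegeling, Can a species keep pace with a shifting climate?, Bull. Math. Biol. 71 (2009).
\bibitem{BNV} H.~Berestycki, L.~Nirenberg, S.~R.~S.~Varadhan, The principal eigenvalue and maximum principle for second-order elliptic operators in general domains, Comm. Pure Appl. Math. 47 (1994).
\bibitem{Be} J.~Bertoin, \emph{L\'evy Processes}, Cambridge University Press, 1996.
\bibitem{BRSS} A.~Biswas, S.~Roy, A.~Sen, L.~Sharma, H\"older regularity and Harnack inequality for the logarithmic Laplacian, arXiv:2608.07315.
\bibitem{BGR} K.~Bogdan, T.~Grzywny, M.~Ryznar, Density and tails of unimodal convolution semigroups, J. Funct. Anal. 266 (2014).
\bibitem{BJ} K.~Bogdan, T.~Jakubowski, Estimates of the Green function for the fractional Laplacian perturbed by gradient, Potential Anal. 36 (2012).
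\bibitem{CS} L.~Caffarelli, L.~Silvestre, Regularity theory for fully nonlinear integro-differential equations, Comm. Pure Appl. Math. 62 (2009).
\bibitem{CW} H.~Chen, T.~Weth, The Dirichlet problem for the logarithmic Laplacian, Comm. Partial Differential Equations 44 (2019).
\bibitem{Co} J.~Coville, On a simple criterion for the existence of a principal eigenfunction of some nonlocal operators, J. Differential Equations 249 (2010).
\bibitem{CH} J.~Coville, F.~Hamel, On generalized principal eigenvalues of nonlocal operators with a drift, Nonlinear Anal. 193 (2020), 111569.
\bibitem{HW} P.~Hartman, A.~Wintner, On the infinitesimal generators of integral convolutions, Amer. J. Math. 64 (1942).
\bibitem{KW} M.~Kassmann, M.~Weidner, The Harnack inequality fails for nonlocal kinetic equations, arXiv:2405.05223.
\bibitem{KS} V.~Knopova, R.~L.~Schilling, A note on the existence of transition probability densities for L\'evy processes, Forum Math. 25 (2013).
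\bibitem{LCW} F.~Li, J.~Coville, X.~Wang, On eigenvalue problems arising from nonlocal diffusion models, Discrete Contin. Dyn. Syst. 37 (2017).
\bibitem{LZ} Y.~Li, G.~Zhao, On the Schauder estimates for non-local equations with drift: the supercritical case, arXiv:2608.09051.
\bibitem{LZZ} X.~Liang, L.~Zhang, N.~Zhang, Principal eigenvalues for transport-nonlocal operators on compact manifolds: ergodic averages and quotient reduction, arXiv:2611.29159.
\bibitem{LL} E.~H.~Lieb, M.~Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.
\bibitem{MZ} S.~Menozzi, X.~Zhang, Heat kernel of supercritical nonlocal operators with unbounded drifts, J. \'Ec. polytech. Math. 9 (2022).
\bibitem{SW} R.~L.~Schilling, J.~Wang, On the coupling property of L\'evy processes, Ann. Inst. H. Poincar\'e Probab. Statist. 47 (2011).
\bibitem{Si} L.~Silvestre, On the differentiability of the solution to an equation with drift and fractional diffusion, Indiana Univ. Math. J. 61 (2012).
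\bibitem{SVZ} L.~Silvestre, V.~Vicol, A.~Zlato\v{s}, On the loss of continuity for super-critical drift-diffusion equations, Arch. Ration. Mech. Anal. 207 (2013).
\bibitem{TZ} H.~Tong, T.~Zhou, Generalized principal eigenvalues for nonlocal operators with drift, arXiv:2611.06316.
\end{thebibliography}

\end{document}
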